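\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{F}_{q^m}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\epsB}{\epsilon_{\vb}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\AutRM}{LAut_{\mathrm{RM}}}
\newcommand{\AutMat}{LAut_{\mathrm{Mat}}}

\title{Automorphism Groups of Gabidulin Codes\\ by Counting Roots}
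\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank-metric codes supply error correction in network coding, and their classification depends on knowing which equivalence maps fix a given code. Morrison determined these maps for Gabidulin codes. We prove her theorem, for all of its parameters and without appeal to any earlier result on codes, from a single identity between ordinary polynomials. The identity holds because a nonzero polynomial has no more roots than its degree.

We also give a short proof of the other classification in Morrison's paper, that of the linear rank-preserving maps on matrices. A second count of roots then yields the full linear matrix-automorphism group of an expanded Gabidulin code, without the double centralizer theorem and the normalizer computations used in earlier treatments.
\end{abstract}

\section{Introduction}

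When the nodes of a network forward random linear combinations of their packets, the information that survives transmission is a subspace. K\"otter and Kschischang \cite{KK08} therefore take subspaces as codewords, and good codes of this kind are obtained by lifting codes in the rank metric \cite{SKK08}. The standard choice is the family of Delsarte \cite{Del78} and Gabidulin \cite{Gab85}, whose members have optimal minimum distance.

To classify such codes one must know their symmetries. Berger \cite{Ber03} began this study. Correcting his answer, Morrison \cite[Theorem IV.4]{Mor14} proved that the linear rank-metric automorphisms of a Gabidulin code are generated by two kinds of scalars: those that multiply the codewords, and those that carry the span of the evaluation points to itself. Her proof rests on Berger's theorem that the code determines its evaluation vector up to a scalar. Other proofs appear in \cite{LN16} and \cite{TZ19}, and the shortest treatment of the key step known to us is \cite[Lemma 3.4]{SZ18}. The purpose of this paper is to give a simpler proof of Morrison's theorem.

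In Section \ref{background}, we fix notation. In Section \ref{equivalence}, we describe the equivalence maps for rank-metric codes and for matrix codes. In Subsection \ref{RMAut}, we prove the theorem and compare the proof with its predecessors. The entire proof consists of Proposition \ref{RMmaps}, Lemma \ref{key} and the two paragraphs following Theorem \ref{main}, and it can be read independently of the material on matrix codes. Finally, in Subsection \ref{MatAut}, we apply the same lemma to the matrix-automorphism group, of which \cite{Mor14} gives only a subgroup.

\section{Background}\label{background}

Vectors are written as rows. A polynomial, or any other map on $\K$, is applied to a vector or a set one element at a time. For an integer $i$, we write $a\mapsto a^{[i]}$ for the $i$th power of the automorphism $a\mapsto a^q$ of $\K$.

\begin{definition}[\cite{Gab85}]
The \emph{rank} of $\vx\in\K^l$ is the dimension of the $\F_q$-span of its entries. A vector $\vg\in\K^l$ of rank $l$ is a \emph{Gabidulin vector}, and for $1\le k<l$ it defines the \emph{Gabidulin code}
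\[
C_{k,\vg}=\Span_{\K}\{\vg,\vg^{[1]},\ldots,\vg^{[k-1]}\}.
\]
\end{definition}

A polynomial $\sum_i a_iX^{q^i}$ over $\K$ is called \emph{linearized}; it defines an $\F_q$-linear map on $\K$. Thus the codewords of $C_{k,\vg}$ are the vectors $P(\vg)$ with $P$ linearized and $\deg P\le q^{k-1}$. Throughout, $\deg$ is the ordinary degree.

\begin{definition}
Let $\vb$ be an ordered basis of $\K$ over $\F_q$. The \emph{expansion} of $\vx\in\K^l$ is the matrix $\epsB(\vx)\in\F_q^{l\times m}$ whose $i$th row lists the coordinates of $x_i$ in $\vb$.
\end{definition}

\section{Equivalence Maps for Rank-Metric and Matrix Codes}\label{equivalence}

Following \cite{Ber03,Mor14}, we call a rank-preserving $\K$-linear bijection of $\K^l$ a \emph{linear rank-metric-equivalence map}, and a rank-preserving $\F_q$-linear bijection of $\F_q^{l\times m}$ a \emph{linear matrix-equivalence map}.

\subsection{Equivalence Maps for Rank-Metric Codes}

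The first proposition is due to Berger. We include a proof, for which no novelty is claimed, so that nothing needs to be quoted later.

\begin{proposition}[\cite{Ber03}]\label{RMmaps}
The linear rank-metric-equivalence maps of $\K^l$ are the maps $[\alpha,L]:\vx\mapsto\alpha\vx L$ with $\alpha\in\K^*$ and $L\in\GL_l(\F_q)$.
\end{proposition}

\begin{proof}
These maps preserve rank, since the entries of $\vx$ and of $\vx L$ have the same span. Conversely, suppose that $\vx\mapsto\vx A$ preserves rank. Each row of $A$ has rank one, so $A=\operatorname{diag}(\alpha_1,\ldots,\alpha_l)L$ with $\alpha_i\in\K^*$ and $L\in\GL_l(\F_q)$. The image $(\alpha_1,\ldots,\alpha_l)L$ of $(1,\ldots,1)$ has rank one too. Hence every $\alpha_i$ lies in $\alpha_1\F_q$, and $\alpha_1^{-1}A\in\GL_l(\F_q)$.
\end{proof}

\subsection{Equivalence Maps for Matrix Codes}

The corresponding result for matrices goes back to Hua and Wan \cite[Theorem 3.4]{Wan96}; see also Marcus and Moyls \cite{MM59}. The proof in \cite{Mor14} normalizes the diagonal, sorts the other positions into cases, and then solves for an array of scalars. We use instead the classical idea of following the maximal spaces of matrices of rank at most one, and we need only two such spaces. Let $\ve_i$ denote a standard basis vector of the appropriate length, and put $E_{ij}=\ve_i^\top\ve_j$. We start with a lemma.

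\begin{lemma}\label{cross}
If $A$ and $A+E_{ij}$ both have rank at most one, then $A$ is supported on row $i$ or on column $j$.
\end{lemma}

\begin{proof}
Write $A=\vx^\top\vy$. If the conclusion fails, then $\vx,\ve_i$ are independent and so are $\vy,\ve_j$. In that case $\vx^\top\vy+\ve_i^\top\ve_j$ has rank two.
\end{proof}

\begin{proposition}\label{Matmaps}
The linear matrix-equivalence maps of $\F_q^{l\times m}$ are the maps $A\mapsto LAM$ and, if $l=m$, the maps $A\mapsto LA^\top M$, where $L\in\GL_l(\F_q)$ and $M\in\GL_m(\F_q)$.
\end{proposition}

\begin{proof}
This is clear if $l=1$ or $m=1$, so let $l,m\ge2$. The listed maps preserve rank and form a group. It therefore suffices to reduce an equivalence map $f$ to the identity by composing it with them. Since $f(E_{11})$ has rank one, we may assume that $f(E_{11})=E_{11}$.

Let $R$ and $S$ be the spaces of matrices supported on the first row and on the first column. Lemma \ref{cross} gives $f(R\cup S)\subseteq R\cup S$. No vector space is a union of two proper subspaces, so each of $f(R)$ and $f(S)$ lies in $R$ or in $S$. They do not lie in the same one, because $\dim(R+S)>\max(l,m)$. If $f(R)\subseteq S$ and $f(S)\subseteq R$, then $l=m$ and we compose with transposition. So we may assume that $f(R)=R$ and $f(S)=S$.

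Now $f$ acts on $S$ as left multiplication by an invertible $L$, and on $R$ as right multiplication by an invertible $M$. Since $f$ fixes $E_{11}$, we have $L\ve_1^\top=\ve_1^\top$ and $\ve_1M=\ve_1$. Hence $f(A)=LAM$ on both spaces, and we may assume that $f$ fixes $R+S$ pointwise.

Let $i,j>1$ and $B=f(E_{ij})$. By injectivity $B\notin R+S$, while $B$, $B+E_{i1}$ and $B+E_{1j}$ all have rank one. By Lemma \ref{cross}, $B$ is supported both on row $i$ and on column $j$, so $B=cE_{ij}$. Finally, $E_{11}+E_{1j}+E_{i1}+cE_{ij}$ is the image of a matrix of rank one, which forces $c=1$. Thus $f$ is the identity.
\end{proof}

\subsection{Relationship between the Two Kinds of Equivalence Maps}

Let $L\in\GL_l(\F_q)$, and let $\psi$ be the $\F_q$-linear map on $\K$ whose matrix in the basis $\vb$ is $M$. Reading off the rows, we find that
\begin{equation}\label{dictionary}
\epsB(\psi(\vx L))=L^\top\epsB(\vx)M\qquad\text{for all }\vx\in\K^l.
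\end{equation}
So the matrix-equivalence maps that do not involve transposition correspond to the maps $\vx\mapsto\psi(\vx L)$ with $\psi$ an $\F_q$-linear bijection. The rank-metric-equivalence maps are those in which $\psi$ is multiplication by an element of $\K^*$. This recovers the comparison of the two linear notions made in \cite{Mor14}.

\section{Automorphism Groups of Gabidulin Codes}\label{aut}

The linear rank-metric-equivalence maps that send a code $C\subseteq\K^l$ onto itself form its \emph{linear rank-metric-automorphism group} $\AutRM(C)$. The \emph{linear matrix-automorphism group} $\AutMat$ of a matrix code is defined in the same way. For the whole of this section, let $1\le k<l\le m$, let $\vg\in\K^l$ be a Gabidulin vector, and put
\[
C=C_{k,\vg},\qquad W=\Span_{\F_q}\{g_1,\ldots,g_l\}.
\]

\subsection{The Rank-Metric Automorphism Group}\label{RMAut}

Each of the generators $\vg^{[1]},\ldots,\vg^{[k-1]}$ is the $q$th power of its predecessor, and a matrix over $\F_q$ preserves these relations. The next lemma shows that $W$ is large enough for such relations between codewords to hold between their polynomials as well.

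\begin{lemma}\label{key}
Let $\vy\in\K^l$. Then $\vy,\vy^{[1]},\ldots,\vy^{[k-1]}$ all lie in $C$ if and only if $\vy\in\K\vg$.
\end{lemma}

\begin{proof}
Multiples of $\vg$ clearly have this property. Conversely, write $\vy^{[i]}=P_i(\vg)$ for $0\le i<k$, with $P_i$ linearized of degree at most $q^{k-1}$. For $i<k-1$, the linearized polynomial $P_i^q-P_{i+1}$ vanishes at $g_1,\ldots,g_l$, and hence at all $q^l$ points of $W$. Its degree is at most $q^k<q^l$, so it is zero. Therefore
\begin{equation}\label{identity}
P_0^{\,q^{k-1}}=P_{k-1}\qquad\text{in }\K[X].
\end{equation}
The right side has degree at most $q^{k-1}$, so $\deg P_0\le1$. Thus $P_0=\beta X$ and $\vy=\beta\vg$ for some $\beta\in\K$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Morrison {\cite[Theorem IV.4]{Mor14}}]\label{main}
Let $\F_{q^d}$ be the largest subfield of $\K$ over which $W$ is a vector space. For $\beta\in\F_{q^d}^*$, let $M_\beta\in\F_q^{l\times l}$ be the matrix whose $j$th column lists the coordinates of $\beta g_j$ in the basis $\vg$ of $W$. Then
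\begin{enumerate}
\item $d$ divides $\gcd(l,m)$;
\item $\AutRM(C)=\{[\alpha,M_\beta]\mid\alpha\in\K^*,\ \beta\in\F_{q^d}^*\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\{\beta\in\K\mid\beta W\subseteq W\}$ is a subring of a finite field. It is thus a field, and so it equals $\F_{q^d}$. Both $W$ and $\K$ are vector spaces over it, which gives part 1.

By Proposition \ref{RMmaps}, every equivalence map has the form $[\alpha,L]$. It sends $C$ onto the span of the vectors $\vg^{[i]}L=(\vg L)^{[i]}$, $0\le i<k$. Being injective, it fixes $C$ exactly when these vectors lie in $C$. By Lemma \ref{key}, this means that $\vg L=\beta\vg$ for some $\beta\in\K$. As $L$ runs through $\GL_l(\F_q)$, the vector $\vg L$ runs once through the ordered bases of $W$. The vector $\beta\vg$ is such a basis exactly when $\beta\in\F_{q^d}^*$, and the corresponding matrix is then $M_\beta$. This gives part 2.
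\end{proof}

\begin{remark}
The map $(\alpha,\beta)\mapsto[\alpha,M_\beta]$ is a homomorphism with kernel $\{(\lambda,\lambda^{-1})\mid\lambda\in\F_q^*\}$. Hence $\AutRM(C)$ is abelian of order $(q^m-1)(q^d-1)/(q-1)$.
\end{remark}

The earlier proofs also pass through the equation $\vg L=\beta\vg$, and the difference lies in how it is reached. Morrison obtains it by quoting Berger's uniqueness theorem. (We take Berger's results as they are reported in \cite{Mor14}, and have not compared his original proofs.) Liebhold and Nebe \cite[Lemma 2.6, Corollaries 2.7 and 2.8]{LN16} first prove that $\vg,\ldots,\vg^{[l-1]}$ are independent, and then compute $C\cap C^{[1]}\cap\cdots\cap C^{[k-1]}$ by a recursive comparison of coefficients.

The argument closest to ours is that of Trombetti and Zhou \cite[Lemma 3.6(a)]{TZ19} and Schmidt and Zhou \cite[Lemma 3.4]{SZ18}. They work with linearized polynomials modulo $\prod_{w\in W}(X-w)$ and establish a system of representatives. They then select the highest nonzero coefficient of $P_0$, shift it to position $k$, discard the lower terms and reach a contradiction. The idea that $q$th powers push the degree out of the code is thus already present in their work. The simplification here is to lift the relations to $\K[X]$, where \eqref{identity} gives the degree of $P_0$ outright. No quotient or system of representatives is needed, no power is expanded, and no coefficient is examined. Their step was already short, so the saving in length over it is modest. The papers \cite{LN16,TZ19,SZ18} also cover generalized Gabidulin codes, which lie outside Morrison's theorem and are not treated here.

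\subsection{The Matrix Automorphism Group}\label{MatAut}

We now turn to the expanded code $\epsB(C)$. Every $\F_q$-linear map on $\K$ is given by a unique polynomial $\sum_{r=0}^{m-1}a_rX^{q^r}$. Indeed, these $q^{m^2}$ polynomials have degree less than $q^m$ and so define distinct maps. By \eqref{dictionary}, the following theorem identifies all automorphisms of $\epsB(C)$ that do not involve transposition.

\begin{theorem}\label{matrix}
Let $L\in\GL_l(\F_q)$, and let $\psi=\sum_{r=0}^{m-1}a_rX^{q^r}$ be bijective on $\K$. The map $\vx\mapsto\psi(\vx L)$ fixes $C$ if and only if $(\vg L)^{[r]}\in\K\vg$ for every $r$ with $a_r\ne0$.
\end{theorem}

\begin{proof}
Let $H$ be any parity-check matrix of $C$. Since $C$ is $\K$-linear, the map fixes $C$ if and only if
\[
\psi(\lambda\vx L)H^\top=\sum_{r=0}^{m-1}\lambda^{q^r}a_r(\vx L)^{[r]}H^\top
\]
vanishes for all $\vx\in C$ and $\lambda\in\K$. Each entry is a polynomial in $\lambda$ of degree less than $q^m$. The condition therefore says that $(CL)^{[r]}\subseteq C$ whenever $a_r\ne0$. Now $(CL)^{[r]}$ is spanned by $\vy,\ldots,\vy^{[k-1]}$ with $\vy=(\vg L)^{[r]}$, and Lemma \ref{key} finishes the proof.
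\end{proof}

To obtain the whole group, we list the solutions of this condition and account for transposition.

\begin{corollary}\label{order}
Let $d$ be as in Theorem \ref{main}, and let $\F_{q^t}=\F_q(g_2/g_1,\ldots,g_l/g_1)$. Let $h$ be the number of $r\in\{0,\ldots,t-1\}$ such that $W^{[r]}=\gamma W$ for some $\gamma\in\K^*$. The automorphisms in Theorem \ref{matrix} form a subgroup of $\AutMat(\epsB(C))$ of order
\[
h\cdot\frac{q^d-1}{q-1}\cdot|\GL_{m/t}(\F_{q^t})|.
\]
Its index is one if $l<m$, and two if $l=m$.
\end{corollary}

\begin{proof}
For fixed $r$, the vector $(\vg L)^{[r]}$ runs once through the ordered bases of $W^{[r]}$. So the matrices $L$ with $(\vg L)^{[r]}\in\K\vg$ correspond to the scalars $\gamma$ with $\gamma W=W^{[r]}$, and there are either $q^d-1$ of these or none. Since $\vg^{[s]}\in\K\vg$ exactly when $t\mid s$, the exponents that Theorem \ref{matrix} allows for such an $L$ are those congruent to $r$ modulo $t$. Hence $h(q^d-1)$ matrices $L$ occur. For each of them, the admissible maps are $\psi(a)=\chi(a^{[r]})$, where $\chi$ is any $\F_{q^t}$-linear bijection of $\K$. Evaluating on the $E_{ij}$ shows that the pairs inducing the identity are $(\lambda I_l,\lambda^{-1}X)$ with $\lambda\in\F_q^*$, and the order follows.

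If $l<m$, there are no other automorphisms by Proposition \ref{Matmaps}. If $l=m$, the maps without transposition have index two among all equivalence maps, so it remains to find one automorphism that transposes. A change of $\vb$ only multiplies the code on the right by an invertible matrix, so we may take $\vb$ dual to $\vg$ under the trace $\Tr:\K\to\F_q$. The $(i,j)$ entry of $\epsB(a\vg^{[s]})^\top$ is then
\[
\Tr\bigl(a\,g_j^{[s]}g_i\bigr)=\Tr\bigl(a^{[-s]}g_i^{[-s]}g_j\bigr),
\]
which is the $(i,j)$ entry of $\epsB(a^{[-s]}\vg^{[-s]})$. Transposition thus carries $\epsB(C)$ onto $\epsB(C^{[1-k]})$, and the map induced by $a\mapsto a^{[k-1]}$ carries it back.
\end{proof}

For $l=m$, this group was determined by Sheekey \cite[Lemma 1 and Theorem 4]{She16} and by Nebe and Willems \cite{NW16}. The device of separating the powers of $\lambda$ appears in \cite{She16} and \cite{TZ19}. For general $l$, the structure of the group is due to Liebhold and Nebe \cite[Section 4]{LN16}, and the related equivalence problem was solved in \cite{SZ18}. Both of those papers first identify the algebra of all $\psi$ with $\psi(C)\subseteq C$, which \cite{LN16} does through the double centralizer theorem, and then pass to its normalizer. Theorem \ref{matrix} needs neither step. It also explains an example that Morrison gave to show that the two factors of an automorphism need not fix the code separately.

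\begin{example}
As in \cite[Example IV.8]{Mor14}, let $\F_{64}=\F_2[\omega]$ with $\omega^6=\omega^4+\omega^3+\omega+1$, and take $k=2$ and $\vg=(\omega^{37},\omega^{42},\omega^{16},\omega)$. If $L^\top$ is the left factor in that example, then
\[
\vg L=(g_2+g_3,\ g_2,\ g_4,\ g_1+g_2)=(\omega^{22},\omega^{42},\omega,\omega^4).
\]
This vector is not a multiple of $\vg$, so $\vx\mapsto\vx L$ does not fix $C$. However, multiplying its exponents by $16$ modulo $63$ gives $(\vg L)^{[4]}=\vg$. By Theorem \ref{matrix}, the map $\vx\mapsto(\vx L)^{[4]}$ does fix $C$.
\end{example}

\section{Discussion}

Both automorphism groups of a Gabidulin code follow from counting roots. A count on $W$ gives the identity \eqref{identity}, and with it Morrison's theorem. A count on $\K$ reduces the matrix case to the same identity. The hypothesis $k<l$ enters the main proof only through the inequality $q^k<|W|$, and it cannot be dropped, since for $k=l$ the code is the whole space. The second count uses nothing about $C$ beyond its linearity over $\K$. It therefore reduces the search for non-transposing matrix automorphisms of any $\K$-linear code to the conditions $(CL)^{[r]}=C$, and it may shorten the corresponding computations for other families of codes.

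\end{document}
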